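\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Creases and Optimal Regularity of Seam Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine and Price proved that a crease through a flat component of a seam form ends only at vertices or at points of tangency to a seam. They assumed that the surface in space is piecewise $C^2$. We show that this assumption can fail for a D-form glued from two smooth ovals, and we remove it. We also strengthen the conclusion: a crease can end on an intrinsically $C^2$ seam only where both geodesic curvatures of the seam vanish. We then determine the optimal regularity. A D-form glued from smooth ovals is $C^{1,1}$ off the seam and $C^{1,1/2}$ up to the seam from each side, and its seam is a $C^{2,1}$ space curve. All three exponents are sharp, even for analytic ovals. Finally, we answer an open question by exhibiting a pita-form with no crease.
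\end{abstract}

\section{Introduction}

A \emph{convex surface} is the boundary $S$ of a compact convex set $X\subset\R^3$ with nonempty interior. Glue two plane convex bodies of equal perimeter along their boundaries, or zip the boundary of one such body to itself starting from a chosen point. By the theorems of Alexandrov and Pogorelov \cite{A,P}, the result is isometric to a convex surface, unique up to congruence, or to a doubly covered plane convex set. We exclude the latter case, and call the surface a \emph{D-form} or a \emph{pita-form} respectively. More generally, a \emph{seam form} is a convex surface glued from flat pieces along finitely many curves. An \emph{oval} is a plane convex body whose boundary has positive curvature.

Let $G(x)$ be the set of outer unit normals at $x\in S$. The point $x$ is \emph{smooth} if $G(x)$ is a single vector $N(x)$. It is a \emph{vertex} if $G(x)$ has positive area. It is \emph{flat} if it has a neighbourhood isometric to a plane region. A \emph{crease} is a maximal nondegenerate line segment in $S$ consisting of nonsmooth points. The \emph{curvature} $\omega(E)$ of a Borel set $E\subset S$ is the area of $G(E)$. We write $\omega_p(r)=\omega(\{x\in S:|x-p|\le r\})$.

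\subsection*{Previous results}

Alexandrov \cite{A42} showed that, in a region where $\omega$ has bounded density, a convex surface is smooth except along straight edges, which cannot end in the region. The strongest result we know on where they do end in a seam form is that of Demaine and Price \cite{DP}. \emph{If the seam form is piecewise $C^2$ in $\R^3$}, then each end of a crease through a flat component is a vertex or a point of tangency to a seam. Under the same hypothesis they deduce that D-forms with smooth pieces have no such creases, and that pita-forms have at most one. Whether a pita-form can have none is listed as open in the updates to \cite{DO}.

The hypothesis of \cite{DP} concerns the unknown embedding, and the Alexandrov--Pogorelov theorem does not supply it. Regularity theorems for the degenerate Weyl problem \cite{GL,HZ,LS} do not apply, because here $\omega$ is a singular measure. Regularity theorems for convex envelopes \cite{CNS,DF} assume regular boundary data, and here the boundary data are the unknown seam in space.

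\subsection*{New results}

Our assumptions on seams are intrinsic. Let $c_1,c_2:(-\delta,\delta)\to\R^2$ be unit-speed $C^2$ arcs with unit normals $v_i$ and signed curvatures $k_i$, so that $c_i''=k_iv_i$. Let
\[
D_i=\{c_i(s)+tv_i(s): |s|<\delta,\ 0\le t<\delta\},
\]
with $\delta$ small. We call $p\in S$ a \emph{seam point} if a neighbourhood of $p$ is identified, preserving lengths, with the space obtained from such $D_1,D_2$ by gluing $c_1(s)$ to $c_2(s)$, and $p$ corresponds to $s=0$. Write $f_i:D_i\to S$ for the two \emph{sides} and $\gamma=f_i\circ c_i$ for the \emph{seam}. The sides need not be convex.

The seam point is \emph{regular} if $k_1(0)+k_2(0)>0$. Let $\Sigma$ be the closed set of points of $S$ that are neither flat nor regular seam points. A segment in $S$ issuing from $p$ is \emph{transversal} if it begins as the image of a straight segment in some $D_i$ that is not tangent to $c_i$. Otherwise it is \emph{tangent}.

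\begin{theorem}[Ends of creases]\label{T1}
Let $S$ be any convex surface. Every nonsmooth flat point is an interior point of a crease. Let $[p,q]$ be a crease, and suppose that $p$ is not a vertex.
\begin{enumerate}
\item[(a)] There are nonflat points $p_j\to p$, $p_j\ne p$, and a constant $C$ with
\[
\angle(p_j-p,\ p-q)\le C\,\omega_p(C|p_j-p|)\longrightarrow0 .
\]
\item[(b)] If $p$ is a seam point, then the crease is tangent and $k_1(0)=k_2(0)=0$.
\end{enumerate}
\end{theorem}

Part (a) contains the tangency theorem of \cite{DP}, without its hypothesis. The vanishing in (b) is an additional restriction even for piecewise $C^2$ surfaces. The situation in (b) does occur: consider the graph $z=|y|+\psi(x)$, where $\psi\ge0$ is smooth, convex, and zero exactly for $x\ge0$.

\begin{corollary}\label{C2}
In a D-form or pita-form made from arbitrary plane convex bodies, every crease that meets the interior of a piece joins two vertices. In particular, if the pieces have $C^1$ boundaries, then a D-form is $C^1$ off its seam, and a pita-form has at most one such crease.
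\end{corollary}

\begin{theorem}[Regularity]\label{T3}
Let $S$ be any convex surface.
\begin{enumerate}
\item[(a)] Near a regular seam point, $f_1$ and $f_2$ are $C^1$ up to the seam, their tangent planes along the seam are distinct, and $\gamma$ is a $C^2$ space curve.
\item[(b)] $S$ is $C^{1,1}$ near every flat point that does not lie on a segment in $S$ with both endpoints in $\Sigma$.
\item[(c)] If $k_1,k_2$ are Lipschitz near a regular seam point, then near that point $\gamma$ is $C^{2,1}$, the dihedral angle is Lipschitz, and $f_1,f_2$ are $C^{1,1/2}$ up to the seam.
\end{enumerate}
\end{theorem}

For a D-form glued from smooth ovals, $\Sigma$ is empty, so these conclusions hold everywhere. If the curvatures of two convex pieces have common zeros, we claim only $C^1$ regularity along segments through the pieces that join two such zeros.

\begin{theorem}[Examples]\label{T4}\leavevmode
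\begin{enumerate}
\item[(a)] There is a D-form glued from two real-analytic ovals whose pieces are not $C^2$ in their interiors and not $C^{1,\beta}$ up to the seam for any $\beta>1/2$, and whose seam is not $C^3$.
\item[(b)] There is a D-form glued from a disc and a $C^\infty$ oval that is not piecewise $C^2$.
\item[(c)] Zip an ellipse with axis ratio at least $4$, starting one eighth of the perimeter away from an end of the major axis. The resulting pita-form has no crease, and is locally $C^{1,1}$ off its seam.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

Let $d$ be the intrinsic distance on $S$. We use the following known facts. For the first three see \cite{A,B,P}.
\begin{enumerate}
\item[(F1)] The measure $\omega$ equals the intrinsic curvature. It vanishes on the flat set. On an open arc along which two flat pieces are glued, it is the sum of the turnings of the two boundaries. In particular $\omega=(k_1+k_2)\,ds$ near a seam point.
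\item[(F2)] $|x-y|\le d(x,y)\le C|x-y|$ on $S$. For fixed $p$, $d(p,x)/|p-x|\to1$ as $x\to p$.
\item[(F3)] (Liberman's lemma.) If $e\cdot n<0$ for all $n\in G(x)$, then $e\cdot\sigma$ is convex along every unit-speed geodesic $\sigma$ in a neighbourhood of $x$.
\item[(F4)] Extreme points of $X$ are not flat \cite[Proposition 7]{DP}. This holds for every convex body.
\end{enumerate}
Limits of normals are normals, so $N$ is continuous on the smooth set. A segment in $S$ is a shortest path, so it is straight in every flat chart. If $I\subset S$ is a segment with unit direction $e$, $m$ is an interior point of $I$, and $p\in I$, then
\begin{equation}\label{eq:G}
G(m)=G(p)\cap e^\perp .
\end{equation}

The first lemma is a variant of Alexandrov's method of estimating the spherical image near a segment \cite{A42}.

\begin{lemma}\label{L:tube}
Let $I\subset S$ be a segment and $p\in I$. Let $E_j\subset S$ be Borel sets shrinking to $p$, and let $0<\theta_j\to0$. Suppose that for each $x\in E_j$ there is an interior point $m$ of $I$ with $|x-m|\le\theta_j\dist(m,\partial I)$. Then $\omega(E_j)=o(\theta_j)$.
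\end{lemma}

\begin{proof}
Put $G_0=G(p)\cap e^\perp$ and $l=\dist(m,\partial I)$. For $n\in G(x)$ and $n_0\in G_0$ we have $n\cdot(m\pm le-x)\le0$ and $n_0\cdot(x-m)\le0$. Hence $l|n\cdot e|\le(n-n_0)\cdot(x-m)$, and so
\[
|n\cdot e|\le\theta_j\dist(n,G_0)\qquad\text{for all }n\in G(E_j).
\]
All limits of such normals therefore lie in $G(p)\cap e^\perp=G_0$. So the right side is $o(\theta_j)$ uniformly, and $G(E_j)$ lies in a spherical band of width $o(\theta_j)$.
\end{proof}

Near a seam point $p$, write each $D_i$ as $\{\zeta\ge g_i(\xi)\}$ with $g_i'(0)=0$, and let $s_i(\xi)$ be arclength along its boundary. The maps $(\xi,\zeta)\mapsto(s_i(\xi),\pm(\zeta-g_i(\xi)))$ give a \emph{flattening chart} of $S$. In it the seam is a straight line, and the bi-Lipschitz constant tends to $1$ as the neighbourhood shrinks to $p$. The same chart is available where two arbitrary convex pieces are glued at points of differentiability of their boundaries. The next lemma holds in that setting too.

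\begin{lemma}\label{L:prolong}
Suppose a transversal segment issues from $p$ with unit direction $e\in\R^3$. Then there are no points $p_j\to p$ on the seam with $(p_j-p)/|p_j-p|\to-e$.
\end{lemma}

\begin{proof}
Otherwise put $r_j=|p_j-p|$ and $q_j=p+r_je$. Then $|p_j-q_j|=(2-o(1))r_j$. By (F2) and transversality, the flattening chart gives $d(p_j,q_j)\le(2-c)r_j$ for some $c>0$ and all large $j$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:reg}
A regular seam point $p$ is extreme, and every segment in $S$ issuing from it is transversal.
\end{lemma}

\begin{proof}
Seam arcs of length $r$ near $p$ have curvature at least $cr$. If $p$ were interior to a segment, Lemma~\ref{L:tube} with $m=p$ would give $\omega(\gamma[0,r])=o(r)$. So $p$ is extreme.

Suppose a tangent segment $I$ issues from $p$. We claim that, for a sequence of values $r\to0$, the initial part of $I$ of length $r$ lies within $O(r^2)$ of the seam. If $I$ has no other point on the seam near $p$, it begins as a straight segment tangent to some $c_i$, and the claim is clear. Otherwise take $r$ to be the distance from $p$ to such a point. Each earlier excursion from the seam is a chord of a $C^2$ arc and has length at most $r$. This proves the claim.

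By the flattening chart, a seam arc of length $r/3$ then lies within $O(r^2)$ of $\{m\in I: r/2\le|m-p|\le r\}$. Lemma~\ref{L:tube}, with $\theta=Cr$, shows that its curvature is $o(r)$. This is a contradiction.
\end{proof}

\section{Ends of creases}

\begin{proof}[Proof of Theorem~\ref{T1}]
A flat point is interior to a segment in $S$, by (F4). If the point is nonsmooth, \eqref{eq:G} shows that the segment is part of a crease. A crease is the intersection of $X$ with two support planes, so its endpoints are extreme and hence nonflat.

\smallskip
(a) Since $p$ is not a vertex, $G(p)$ is an arc orthogonal to the crease. Choose coordinates $(x,y,z)$ with $p=0$, with the crease on the positive $x$-axis, and with $(0,0,-1)$ the midpoint of $G(p)$. Near $p$, the surface is the graph of a convex $L$-Lipschitz function $u$ with $\partial u(0)=\{0\}\times[-a,a]$ and $a>0$. Thus $X\subset\{z\ge a|y|\}$, the set $X\cap\{z=0\}$ is the crease, and
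\[
0<h(r):=u(-r,0)=o(r).
\]

We have $u(-r,y)\ge\max\{a|y|,\,h(r)-L|y|\}\ge2c\,h(r)$, where $2c=a/(a+L)$. Let $|\eta|<a/2$ and $0<\xi<c\,h(r)/r$. The function $u+\xi x-\eta y$ is at least $u/2+\xi x$. For small $r$ it is therefore positive on the boundary of $[-r,r]^2$. It vanishes at the origin, so it has an interior minimum, at which $(-\xi,\eta)$ is a subgradient of $u$. These subgradients fill a rectangle of area $ac\,h(r)/r$. Hence
\begin{equation}\label{eq:h}
h(r)\le Cr\,\omega_p(Cr).
\end{equation}

For small $\xi>0$, let $p_\xi=(x,y,z)$ be an extreme point of $X$ minimizing $z+\xi x$. It is nonflat. The minimum is negative because $h(r)=o(r)$, so $x<0$. As $\xi\to0$, every limit of $p_\xi$ lies in $X\cap\{z=0,\ x\le0\}=\{p\}$. Comparison with the point $(x,0,h(|x|))$ gives
\begin{equation}\label{eq:pj}
a|y|\le z\le h(|x|).
\end{equation}
Now \eqref{eq:h}, \eqref{eq:pj} and $\omega(\{p\})=0$ prove (a).

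\smallskip
(b) The points $p_j$ just constructed lie on the seam. By Lemma~\ref{L:prolong} the crease is tangent, and by Lemma~\ref{L:reg} we have $k_1(0)+k_2(0)=0$. Suppose, after renumbering, that $k:=k_1(0)=-k_2(0)>0$.

Near $p$, the side $D_2$ contains no chord of $c_2$. So a shortest path that leaves the seam into side 2 does not return to the seam nearby. Shortest paths in the locally convex side $D_1$ are straight, and those issuing from $p$ are transversal. It follows that the crease begins as a tangent segment in $D_2$, and that the shortest path from $p_j$ to $p$ is a chord in $D_1$.

Use coordinates $(s,t)$, where $t$ is the signed distance from the seam, positive on side 1. Orient $s$ so that the crease starts into $s>0$. Then $p_j=\gamma(-r)$ with $r=r_j\to0^+$. Let $q_j$ be the point of the crease with $s=r$.

Since $\omega_p(\rho)=o(\rho)$, \eqref{eq:h} gives $h(\rho)=o(\rho^2)$. Thus $p_j=(x,y,z)$ has $|x|\sim r$ and $y,z=o(r^2)$. The convex function $\tau\mapsto u(\tau x,\tau y)$ is nonnegative, zero at $0$, and $o(r^2)$ on $[0,2]$. So its derivative is $o(r^2)$ on $[0,1]$. The corresponding path in $S$ from $p$ to $p_j$ has length $|x|+o(r^3)$. Consequently
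\begin{equation}\label{eq:almost}
d(p_j,p)+d(p,q_j)\le|p_j-q_j|+o(r^3)\le d(p_j,q_j)+o(r^3).
\end{equation}

On the other hand, the metric near $p$ is $(1-kt+o(|t|))^2ds^2+dt^2$. A graph $t(s)$ over $[-r,r]$ with $t=O(r^2)$ and $t'=O(r)$ has length
\[
2r+\int_{-r}^r\bigl(\tfrac12t'^2-kt\bigr)\,ds+o(r^3).
\]
The broken geodesic $p_jpq_j$ is such a graph. Up to errors $o(r^2)$ in $t$ and $o(r)$ in $t'$, it is $t=-ks(s+r)/2$ for $s\le0$ and $t=-ks^2/2$ for $s\ge0$. Adding $\frac{kr}4(r-|s|)$ to $t$ keeps the endpoints and shortens the path by $k^2r^3/16+o(r^3)$. This contradicts \eqref{eq:almost}.
\end{proof}

In particular, \emph{the endpoints of every crease lie in $\Sigma$}.

\begin{proof}[Proof of Corollary~\ref{C2}]
At a point of the seam that is not a vertex, both glued angles equal $\pi$. So both boundaries are differentiable there, and Lemma~\ref{L:prolong} applies.

A crease that meets the interior of a piece contains a full chord of that piece. Follow the crease in one direction. Suppose the chord ends at a point that is not a vertex. The chord is transversal there. By Theorem~\ref{T1}(a) and Lemma~\ref{L:prolong}, the crease continues. By Lemma~\ref{L:prolong} again, the continuation leaves the seam at once, and so it runs along another chord.

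Thus either the crease reaches a vertex, where it must end, or it contains infinitely many successive chords converging to a point $p$ that is not a vertex. In the second case let $E_j$ be the small open boundary arc cut off by the $j$th chord. Let $\beta_j,\beta_j'>0$ be the angles between this arc and the chord. They tend to zero by differentiability at $p$. By (F1) and convexity of the pieces, $\omega(E_j)\ge\beta_j+\beta_j'$. Projecting the arc orthogonally onto its chord, in the plane, shows that Lemma~\ref{L:tube} applies with $\theta_j=\tan\max\{\beta_j,\beta_j'\}$. So $\omega(E_j)=o(\beta_j+\beta_j')$, a contradiction.

If the boundaries are $C^1$, a D-form has no vertices and a pita-form has exactly two.
\end{proof}

\section{Proof of Theorem~\ref{T3}(a) and (b)}

\subsection*{Flat charts}

\begin{lemma}\label{L:chart}
Let $f$ be a length-preserving chart from a plane open set onto an open set of smooth points of $S$. Then $f$ is $C^1$ and $Df$ is isometric. Let $c:[a,b]\to\R^2$ be a unit-speed $C^2$ curve in the chart, and put $T=(f\circ c)'$. If $|N-n_0|\le\eps<1$ along the curve for a unit vector $n_0$, then
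\begin{equation}\label{eq:lib}
T(b)-T(a)=\int_a^bDf\,c''\,ds-\lambda n,\qquad \lambda\ge0,\quad |n|=1,\quad|n-n_0|\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
By (F3), $e\cdot f$ is convex near $x$ whenever $e\cdot N(x)<0$. So the one-sided derivatives $f'(x;v)$ exist, and $e\cdot f'(x;v)$ is convex in $v$. Passing to the limit, this convexity holds for both $e$ and $-e$ when $e\perp N(x)$. Also $N(x)\cdot f'(x;v)=0$. Hence $f'(x;v)$ is linear in $v$. Differentiable convex functions are $C^1$, so $f$ is $C^1$. Its derivative is isometric because $f$ preserves length.

Let $\mathcal C$ be the convex cone over the spherical cap $|n-n_0|\le\eps$. If $e\cdot n<0$ on this cap, then $\varphi=e\cdot f$ is locally convex near $c$. Mollifying $\varphi$ shows that $(\varphi\circ c)''\ge\nabla\varphi\cdot c''$ as distributions. So $V=T(b)-T(a)-\int Df\,c''$ satisfies $e\cdot V\ge0$ for all such $e$. By duality, $-V\in\mathcal C$.
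\end{proof}

If $c$ is straight, taking the scalar product of \eqref{eq:lib} with $n_0$ gives $\lambda\le4\eps$. Since $T$ and $N$ determine $Df$, the oscillation of $Df$ along a segment is at most $C$ times that of $N$. Interior points $x,x'$ of $D_i$ near $c_i(0)$ can be joined by two interior segments of total length at most $C|x-x'|$. Therefore, if $N$ extends continuously to the seam from side $i$, then $f_i$ is $C^1$ up to the seam. If this extension is $C^{0,1/2}$, then $f_i$ is $C^{1,1/2}$. In either case \eqref{eq:lib} holds for $c=c_i$: translate $c_i$ into the interior and pass to the limit.

\subsection*{Rulings}

A \emph{ruling} is a segment in $S$ whose endpoints are extreme. By \eqref{eq:G}, a ruling through a smooth flat point has one constant normal along its interior. Suppose $N$ is not locally constant at a smooth flat point $x$. Then $x$ is neither extreme nor interior to a two-dimensional face, so it is interior to a ruling. This gives:
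\begin{enumerate}
\item[(R)] If a path in an open set of smooth flat points has different normals at its ends, then it has a subpath whose ends lie on rulings and have the same two normals.
\end{enumerate}
Indeed, take the last point with the initial normal, and then the first subsequent point with the final normal.

Fix a regular point $p=\gamma(0)$, and shrink the chart so that all points of its seam are regular. We may assume that all points off the seam are smooth. Otherwise creases, whose endpoints lie in $\Sigma$, would converge to a segment with $p$ in its interior, contrary to Lemma~\ref{L:reg}.

Consider rulings $I_j$ through points $x_j\to p$ of the open side $i$. By Lemma~\ref{L:reg} their interiors miss the seam, and the endpoint nearer to $x_j$ tends to $p$. By (F4) this endpoint is a point $\gamma(a_j)$. After passing to a subsequence, there are two cases.
\begin{itemize}
\item The rulings are \emph{short}: they are images of chords $[c_i(a_j),c_i(b_j)]$ with $a_j,b_j\to0$. We then say that side $i$ \emph{has short rulings at $p$}.
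\item The rulings are \emph{long}: they converge to a nondegenerate segment issuing from $p$ into side $i$. This segment is transversal by Lemma~\ref{L:reg}.
\end{itemize}
In the long case, let $e$ be the direction of the limit and $n$ the limit normal. Then $G(p)\cap e^\perp=\{n\}$, and $n'\cdot e\le0$ for all $n'\in G(p)$. So $n$ is an endpoint of the possibly degenerate arc $G(p)$.

Let $\Lambda_i$ be the set of limits of $N$ at $p$ from the open side $i$. It is connected, being a nested intersection of compact connected sets. Unless $N$ is constant near $p$ on that side, (R) shows that every element of $\Lambda_i$ is a limit of normals of short or long rulings. Long rulings contribute at most two elements. So $\Lambda_i$ is a single point as soon as short rulings contribute only finitely many.

\subsection*{Proof of (a)}

\emph{Step 1. If side $i$ has short rulings at $p$, and $i'$ is the other side, then $k_i(0)>k_{i'}(0)$.}

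Otherwise regularity gives $k_{i'}(0)>0$ and $k_{i'}(0)\ge|k_i(0)|$. Take a short ruling $[\gamma(a),\gamma(b)]$ and put $r=b-a>0$. The plane chords with these parameters have lengths
\[
L_l=r-k_l(0)^2r^3/24+o(r^3),\qquad l=1,2.
\]
The ruling has length $L_i$. The chord of $c_{i'}$ lies in $D_{i'}$, so the image $m'$ of its midpoint is within $L_{i'}/2$ of both $\gamma(a)$ and $\gamma(b)$. If $m$ is the midpoint of the ruling, the parallelogram law gives
\[
|m-m'|^2\le(L_{i'}^2-L_i^2)/4\le o(r^4).
\]
But $m$ and $m'$ lie on opposite sides, and $m'$ has distance at least $cr^2$ from the seam. So $d(m,m')\ge cr^2$, contrary to (F2).

\medskip
\emph{Step 2. Both sides are $C^1$ up to the seam.}

Number the sides so that $k_1(0)\ge k_2(0)$. Side 2 has no short rulings at $p$, and hence none at nearby points of the seam. So $N$ has a limit from side 2 at each of these points. Thus $f_2$ is $C^1$ up to the seam, and $\gamma$ is $C^1$.

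Put $T=\gamma'$. For a side that is $C^1$ up to the seam, let $N_i(s)$ be its normal at $\gamma(s)$, and put $U_i=Df_i\,v_i$. The frame $(T,U_i,N_i)$ is orthonormal. For $a<b$ tending to $0$, with $r=b-a$, formula \eqref{eq:lib} reads
\begin{equation}\label{eq:T}
T(b)-T(a)=rk_iU_i-\lambda_iN_i+o(r+\lambda_i),\qquad\lambda_i=\lambda_i(a,b)\ge0 .
\end{equation}
Here and in the rest of this step, $k_i,U_i,N_i$ are evaluated at $0$. So far we have \eqref{eq:T} for $i=2$.

Suppose side 1 has short rulings $[\gamma(a),\gamma(b)]$ at $p$, with unit directions $e$ and normals $n$. By Step 1 and regularity, $k_1>|k_2|$. We have $|\gamma(s)-\gamma(b)|\le|c_1(s)-c_1(b)|$, with equality at $s=a$. Differentiating there shows that the angle between $T(a)$ and $e$ equals the corresponding plane angle, which is $k_1r/2+o(r)$. The same holds for $T(b)$. The vectors $T(a),T(b),e$ all lie in the plane $n^\perp$. So, along a subsequence, $|T(b)-T(a)|$ is either $o(r)$ or $k_1r+o(r)$.

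In the first case, \eqref{eq:T} gives $k_2=0$. Adding \eqref{eq:T} for $[a,s]$ and for $[s,b]$ then gives $\lambda_2(a,s)=o(r)$, uniformly for $s\in[a,b]$. So $T$ has oscillation $o(r)$ on $[a,b]$, and $e=T(a)+o(r)$. This contradicts the value of the angle.

Thus the second case holds, and \eqref{eq:T} gives $\lambda_2/r\to(k_1^2-k_2^2)^{1/2}$. Every limit of the normals $n$ is therefore orthogonal to $T(0)$ and to
\[
W=k_2U_2-(k_1^2-k_2^2)^{1/2}N_2 .
\]
This leaves two possible unit vectors. Hence $\Lambda_1$ is a single point, whether or not there are short rulings. Since $p$ was an arbitrary regular point, both sides are $C^1$ up to the seam, and \eqref{eq:T} holds for both.

\medskip
\emph{Step 3. The normals $N_1(0)$ and $N_2(0)$ are linearly independent.}

They are not opposite, because $X$ has interior. If side 1 has short rulings at $p$, then $N_1(0)\cdot W=0\ne N_2(0)\cdot W$, so they are not equal. For the remaining case, note:
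\begin{enumerate}
\item[(L)] If side $i$ has no short rulings at $p$, then the face of $X$ with normal $N_i(0)$ contains points of the open side $i$ arbitrarily near $p$.
\end{enumerate}
Indeed, either $N$ is constant near $p$ on that side, or there is a limit of long rulings. Now suppose that neither side has short rulings and that $N_1(0)=N_2(0)$. Then one face contains points near $p$ of both open sides. The segment joining two such points lies in $S$ and crosses the seam. This contradicts Lemma~\ref{L:reg}.

\medskip
\emph{Step 4. The seam is $C^2$.}

Compare \eqref{eq:T} for $i=1$ and $i=2$. Step 3 gives $\lambda_1,\lambda_2=O(r)$. Hence the scalar products of $(T(b)-T(a))/r$ with $T(0),U_1(0),U_2(0)$ tend to $0,k_1(0),k_2(0)$. These three vectors form a basis. So $\gamma''$ exists at every regular point and is determined by
\begin{equation}\label{eq:sys}
\gamma''\cdot T=0,\qquad\gamma''\cdot U_1=k_1,\qquad\gamma''\cdot U_2=k_2 .
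\end{equation}
It is therefore continuous. This proves (a). \qed

\medskip
By \eqref{eq:T} we have also justified the classical Darboux formulas
\begin{equation}\label{eq:dar}
\gamma''=k_iU_i-\nu_iN_i,\qquad\text{with }\nu_i\ge0\text{ continuous}.
\end{equation}

\subsection*{Proof of (b)}

Let $z$ be a flat point as in (b). The union of the segments in $S$ with both endpoints in $\Sigma$, degenerate ones included, is closed and contains all creases. So the points near $z$ are smooth.

Suppose $N$ is not Lipschitz near $z$. Then there are $x_j,x_j'\to z$ with
\[
|N(x_j)-N(x_j')|/\eta_j\to\infty,\qquad\eta_j=d(x_j,x_j').
\]
By (R) we may assume that they lie on rulings $I_j,I_j'$. In a fixed flat disc about $z$, these rulings are chords passing near the centre. They are disjoint there, because their normals differ. So they stay within $O(\eta_j)$ of each other along a fixed length. It follows that their lines in $\R^3$ are $O(\eta_j)$-close on bounded sets, and that their directions can be chosen with $|e_j-e_j'|=O(\eta_j)$.

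Pass to a subsequence with $I_j\to I$ and $I_j'\to I'$. These segments are collinear, contain $z$ in their interiors, and have nonflat endpoints. By the hypothesis on $z$, some endpoint $p$ of $I\cap I'$ is regular. Being extreme, $p$ is an endpoint of both $I$ and $I'$. So $I_j$ and $I_j'$ have endpoints $\gamma(a_j),\gamma(a_j')\to p$.

The point $\gamma(a_j')$ is within $O(\eta_j)$ of the line of $I_j$. By Lemma~\ref{L:reg}, that line meets $\gamma$ at $\gamma(a_j)$ at an angle bounded away from zero. Hence $|a_j-a_j'|=O(\eta_j)$. Finally,
\[
N(x_j)=\pm\frac{T(a_j)\times e_j}{|T(a_j)\times e_j|},
\]
and the same formula, with the same sign, holds for $x_j'$. Since $T$ is Lipschitz by (a), we get $|N(x_j)-N(x_j')|=O(\eta_j)$. This is a contradiction. \qed

\section{Proof of Theorem~\ref{T3}(c)}

Keep the numbering $k_1(0)\ge k_2(0)$. We first prove that $N_1$ and $N_2$ are Lipschitz along the seam near $0$.

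\subsection*{A two-point inequality}

Fix a side $i$ and parameters $s,s'$ near $0$ with $|s-s'|\le h\le1$. Write $T,U,N$ for the frame at $s$, and $\tilde U,\tilde N$ for the corresponding vectors at $s'$. We have
\[
|\tilde N\cdot T|\le Ch,\qquad \tilde N\cdot U+N\cdot\tilde U=-(\tilde N-N)\cdot(\tilde U-U).
\]
Also $|\tilde N-N|\le2(|\tilde N\cdot T|+|\tilde N\cdot U|)$, and $|\tilde U-U|$ is small. Therefore
\begin{equation}\label{eq:one}
|\tilde N-N|\le C\bigl(h+\max\{\tilde N\cdot U,\ N\cdot\tilde U,\ 0\}\bigr).
\end{equation}
By symmetry, it suffices to bound $\tilde N\cdot U$ from above.

Suppose a ruling of side $i$ joins $\gamma(s)$ to $\gamma(\sigma)$. Then $N\cdot\gamma'$ vanishes at $s$ and at $\sigma$, so $N\cdot\gamma''$ vanishes at some $\tau$ between them. Hence
\begin{equation}\label{eq:rolle}
\nu_i(s)\le|\gamma''(s)-\gamma''(\tau)| .
\end{equation}
In particular, by continuity, $\nu_i(s)=0$ if side $i$ has short rulings at $\gamma(s)$.

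If side $i$ has no short rulings at $\gamma(s)$, then by (L) the face with normal $N$ has an extreme point $y\ne\gamma(s)$. The ruling $[\gamma(s),y]$ is transversal. It enters side $i$, since otherwise it would be orthogonal to both $N_1$ and $N_2$, hence parallel to $T$. So
\[
y-\gamma(s)=AT+BU,\qquad B>0 .
\]
Let $\mu$ be the maximum of $|\tilde N\cdot\gamma''|$ between $s$ and $s'$. On that interval $|\tilde N\cdot\gamma'|\le h\mu$. The support inequality $\tilde N\cdot(y-\gamma(s'))\le0$ now gives
\begin{equation}\label{eq:two}
B\,\tilde N\cdot U\le(|A|+h)\,h\mu .
\end{equation}
By compactness and Lemma~\ref{L:reg}, a positive lower bound on the length of the ruling gives a positive lower bound on $B$.

It follows that $N_i$ is Lipschitz near $0$ if side $i$ has no short rulings at $p$. This always applies to side 2.

\subsection*{The side with short rulings}

Suppose side 1 has short rulings at $p$. Then $k_1(0)>|k_2(0)|$ and $\nu_1(0)=0$. Fix a small $\rho_1>0$. For $|s|\le\rho_1$, define $r=r(s)$ as follows.
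\begin{itemize}
\item If side 1 has short rulings at $\gamma(s)$, put $r=0$.
\item Otherwise choose $y$ as above. If $y=\gamma(\sigma)$ with $|\sigma-s|<\rho_1$, put $r=|\sigma-s|$.
\item In the remaining case put $r=\rho_1$.
\end{itemize}
When $r>0$ we have $|A|\le Cr$ and $B\ge cr^2$. In the second case this holds because $A,B$ are the components of the plane chord and $k_1>0$. In the third case it holds because the length of the ruling is bounded below. So \eqref{eq:two} becomes
\begin{equation}\label{eq:three}
\tilde N\cdot U\le C(r+h)h\mu/r^2 .
\end{equation}

Let $\rho_0\le\rho_1$ and $\eps=\max_{|s|\le\rho_0}\nu_1(s)$, so that $\eps\to0$ as $\rho_0\to0$. The constants $C$ below do not depend on $\rho_0$. By \eqref{eq:dar},
\[
\gamma''=k_2U_2-(k_1^2-k_2^2+\nu_1^2)^{1/2}N_2,\qquad\nu_1=-\gamma''\cdot N_1 .
\]
The radicand is bounded away from zero, and $k_1,k_2,U_2,N_2$ are Lipschitz. For increments over subintervals of $[-\rho_0,\rho_0]$ of length at most $h$, we get
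\[
|\Delta\gamma''|\le Ch+C\eps\bigl(|\Delta\gamma''|+|\Delta N_1|\bigr).
\]
For small $\eps$ this gives $|\Delta\gamma''|\le C(h+\eps|\Delta N_1|)$.

Fix $h$, and put
\[
\Phi(\rho)=\sup\{|N_1(s)-N_1(s')|:\ |s|,|s'|\le\rho,\ |s-s'|\le h\}.
\]
Let $\rho<\rho'\le\rho_0$ and $\eta=\rho'-\rho$. On subintervals of $[-\rho',\rho']$ of length at most $h$, the oscillation of $\gamma''$ is at most
\[
E:=C\bigl(h+\eps\Phi(\rho')\bigr).
\]
Take $|s|,|s'|\le\rho$ with $|s-s'|\le h$, and a constant $M\ge1$. If $r<\eta$, then \eqref{eq:rolle} gives $\nu_1(s)\le(1+r/h)E$. There are three cases.
\begin{enumerate}
\item[(i)] If $r\ge\eta$, then \eqref{eq:three} gives $\tilde N\cdot U\le Ch/\eta^2$.
\item[(ii)] If $Mh\le r<\eta$, use $\mu\le\nu_1(s)+E+C\Phi(\rho')$ in \eqref{eq:three}. This gives
\[
\tilde N\cdot U\le C(h/r)\mu\le CE+C\Phi(\rho')/M .
\]
\item[(iii)] If $r<\min\{Mh,\eta\}$, then
\[
0\ge\tilde N\cdot\gamma''(s')\ge\tilde N\cdot\gamma''(s)-E\ge k_1(s)\,\tilde N\cdot U-\nu_1(s)-E,
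\]
so $\tilde N\cdot U\le CME$.
\end{enumerate}
Combining these with \eqref{eq:one}, we obtain
\[
\Phi(\rho)\le C\Bigl(M\eps+\frac1M\Bigr)\Phi(\rho')+\frac{CMh}{(\rho'-\rho)^2}.
\]
Choose $M$ large, and then $\rho_0$ small, so that the coefficient of $\Phi(\rho')$ is at most $1/8$. Iterate along the radii $\rho_0(1-2^{-l})$, $l\ge1$. Since $\Phi\le2$ and $\sum8^{-l}4^l<\infty$, we get $\Phi(\rho_0/2)\le C'h$ with $C'$ independent of $h$.

Thus $N_1$ and $N_2$ are Lipschitz near $0$ in all cases. So is the dihedral angle, and by \eqref{eq:sys} so is $\gamma''$.

\subsection*{The estimate up to the seam}

By the remarks after Lemma~\ref{L:chart}, it remains to show that $N$ is $C^{0,1/2}$ on each side near $p$. We work in the plane domain $D_i$. If the estimate fails, then by (R) there are interior points $x_j,x_j'\to c_i(0)$, lying on rulings $I_j,I_j'$, with
\[
|N(x_j)-N(x_j')|/\sqrt{\eta_j}\to\infty,\qquad\eta_j=|x_j-x_j'| .
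\]
We may assume that each of the two sequences of rulings is short or long. Let $c_i(a_j)$ and $c_i(a_j')$ be the endpoints nearer to $x_j$ and $x_j'$, and let $\ell_j$ be the line of $I_j'$.

In a small fixed disc about $c_i(0)$, the line $\ell_j$ meets $D_i$ only along $I_j'$. For long rulings this follows from transversality, and for short ones from $k_i(0)>0$. The two rulings cannot cross, so within this disc $I_j$ stays on one side of $\ell_j$. The distance to $\ell_j$ is thus a nonnegative affine function on that part of $I_j$. It is at most $\eta_j$ at $x_j$, which lies in the half nearer to $c_i(a_j)$. Hence
\[
\dist(c_i(a_j),\ell_j)\le2\eta_j .
\]
If the $I_j'$ are long, the left side is at least $c|a_j-a_j'|$. If they are short, with second endpoints $c_i(b_j')$, it is at least $c|a_j-a_j'|\,|a_j-b_j'|$, because $k_i(0)>0$. In both cases some endpoint of $I_j'$ has parameter within $C\sqrt{\eta_j}$ of $a_j$. The normal is constant along rulings and Lipschitz along the seam. So $|N(x_j)-N(x_j')|\le C\sqrt{\eta_j}$, a contradiction. \qed

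\section{Proof of Theorem~\ref{T4}}

In (a) and (b) we construct a convex surface directly. By Pogorelov's uniqueness theorem it is the D-form of its two pieces. Symmetric shapes built from cylinders and plane regions are familiar from models of D-forms; see \cite{W,S}. The point here is to make the developed boundaries smooth.

\subsection*{(a) The exponents are sharp}

Let $\alpha=\pi/3$, $e_1=(1,0,0)$ and $e_2=(\cos\alpha,\sin\alpha,0)$. For small $\eps>0$ and $0\le s\le\alpha$, put
\[
\beta_1=s+\eps\sin3s,\qquad\beta_2=\alpha-s+\eps\sin3s .
\]
Let $T(s)$ be the point of the closed upper unit hemisphere at spherical distances $\beta_1,\beta_2$ from $e_1,e_2$. Then
\[
T=(\cos\beta_1,\ \sin\beta_1\cos\vartheta,\ \sin\beta_1\sin\vartheta),
\]
where $\vartheta(s)$ is the angle at $e_1$ of the spherical triangle $e_1e_2T$. By symmetry, the angle at $e_2$ is $\vartheta(\alpha-s)$. The half-angle formula gives
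\[
\tan^2\frac\vartheta2=\frac{\sin(\eps\sin3s)\,\sin(\alpha-s)}{\sin(\alpha+\eps\sin3s)\,\sin s}.
\]
Since $\sin3s=4\sin s\,\sin(\alpha-s)\sin(\alpha+s)$, we get
\[
\tan\frac\vartheta2=2\sqrt{\frac{\eps}{\sin\alpha}}\;\sin(\alpha-s)\sqrt{\sin(\alpha+s)}\;\bigl(1+O(\eps)\bigr).
\]
The error term is smooth on $[0,\alpha]$ and is $O(\eps)$ in $C^1$. Hence $\vartheta$ is smooth, $\vartheta(\alpha)=0$, and $\vartheta'<0$ on the closed interval $[0,\alpha]$.

Let $\gamma'=T$. Extend $\gamma$ by repeated reflection in its normal planes at $0$ and $\alpha$, which are vertical and meet at angle $\pi/3$. This gives a closed $C^1$ curve of length $2\pi$. On $[0,\alpha]$ the vector $T$ is $C^1$-close to $(\cos s,\sin s,0)$. So the horizontal projection of $\gamma$ bounds a convex domain $\Omega$.

The chords $[\gamma(-s),\gamma(s)]$, $0\le s\le\alpha$, form a cylinder with direction $e_1$. Its profile has speed $\sin\beta_1$ and slope angle $\vartheta$, which decreases to $0$. Take this cylinder, its two rotated copies, and the horizontal triangle $\gamma(\alpha)\gamma(3\alpha)\gamma(5\alpha)$. Together they form the graph of a concave $C^1$ function on $\Omega$. Likewise the chords $[\gamma(s),\gamma(2\alpha-s)]$, their rotated copies, and the triangle $\gamma(0)\gamma(2\alpha)\gamma(4\alpha)$ form the graph of a convex $C^1$ function. The two graphs bound a convex body.

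Each graph develops onto a plane region with $C^1$ boundary. On $[0,\alpha]$ the boundary tangents make angles $\beta_1$ and $\beta_2$ with the respective parallel rulings. So the boundary curvatures are $\beta_1'=1+3\eps\cos3s$ and $-\beta_2'=1-3\eps\cos3s$. These expressions are invariant under the reflections, so they hold for all $s$. Both pieces are therefore analytic ovals.

Consider the upper piece; the lower one is symmetric to it. The curvature $|\vartheta'|/\sin\beta_1$ of the profile is nonzero at $s=\alpha$, where the cylinder meets the triangle. So the piece is not $C^2$. Near $s=0$, the normal turns by an angle comparable to $s$ over a profile length comparable to $s^2$. So the piece is not $C^{1,\beta}$ up to the seam for any $\beta>1/2$. Finally, the component of $T$ orthogonal to $e_1$ is odd in $s$. If $\gamma$ were $C^3$, this component would be $s\gamma''(0)+o(s^2)$. That would force $\vartheta'(0)=0$, which is false. \qed

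\subsection*{(b) A smooth D-form that is not piecewise $C^2$}

\emph{The starting surface.} Let $D$ be the unit disc, with coordinates $(\xi,y)$ and boundary $c(s)=(\sin s,\cos s)$. Choose a smooth even function $w$ with $w(0)=0$ such that $w''$ is a positive constant near $0$, is nonincreasing on $[0,1]$, and vanishes on $[1/2,1]$. Scale $w$ by a small positive factor. Bend the disc isometrically by
\[
f(\xi,y)=\Bigl(\int_0^\xi\sqrt{1-w'^2},\ y,\ w(\xi)\Bigr).
\]
Put $\gamma=f\circ c$ and $x(s)=\gamma(s)\cdot e_1$. The following properties hold.
\begin{enumerate}
\item[(P1)] $f(D)$ is the graph of a convex function over a $C^2$ oval $\Omega$.
\item[(P2)] $\gamma$ lies on a cylinder $z=g(y)$ with $g\in C^2$ and $g''<0$.
\item[(P3)] The part of this cylinder over $\Omega$ develops onto a $C^2$ oval $D'$.
\end{enumerate}
Here (P1) and (P3) hold because $w$ is small. For (P2), take $g(y)=w(\xi)$ with $\xi=\sqrt{1-y^2}$. Then $g'(y)=-y\,w'(\xi)/\xi$, and $w'(\xi)/\xi$ is positive, nonincreasing in $\xi$, and constant near $\xi=0$.

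The two graphs bound a convex body, whose surface is a D-form with pieces $D$ and $D'$. We shall bend $D$ further, symmetrically in both axes and with nonnegative second fundamental form, leaving the part $|\xi|\le\sin(\pi/4)$ fixed. Properties (P1)--(P3) persist if the change is small in $C^1$ for $f$ and small in $C^2$ for $\gamma$. Indeed, the $y$-coordinate of $\gamma$ has nonzero derivative on the arcs that move, and the symmetry puts both arcs on the same cylinder.

For $0<s<\pi$, the unit tangent of $\partial D'$ is $(x',-\sqrt{1-x'^2})$ with $|x'|<1$. Nothing changes near $s=0$ or $s=\pi$. So $D'$ remains $C^\infty$ provided $x(s)$ does.

\smallskip
\emph{One modification.} Let $J\subset(\pi/4,\pi/3)$ be a closed interval. Suppose the strip swept out by the vertical chords ($\xi$ constant) through $c(J)$ is still planar. Choose $a<b$ in the interior of $J$. We bend along the vertical chords through $c(s)$ for $s\in J\setminus[a,b]$. We keep planar the trapezoid whose vertices are $c(a)$, $c(b)$ and their mirror images in $y=0$. In the cap cut off by $[c(a),c(b)]$ we bend along chords parallel to its base.

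On each family of chords the second fundamental form is $H\,d\zeta^2$. Here $\zeta$ is a linear function with unit gradient that is constant on the chords, and $H\ge0$ depends only on the chord. Any piecewise smooth choice of $H$ gives a $C^{1,1}$ isometric bending. We regard $H$ as a function of $s\in J$. The only constraint is that $H(s)=H(a+b-s)$ on $[a,b]$.

Let $v=-c$ be the inner normal. Put $\nu=H\,d\zeta(c')^2$ and $\tau=H\,d\zeta(c')\,d\zeta(v)$. The frame along $\gamma$ satisfies
\[
T'=U-\nu N,\qquad U'=-T-\tau N,\qquad N'=\nu T+\tau U .
\]
In particular $x''=U\cdot e_1-\nu\,N\cdot e_1$. On $[\pi/4,\pi/3]$ we have $N\cdot e_1=w'>0$ initially, and positivity persists under small changes. For both families of chords, $d\zeta(c')\ne0$ near $a$ and $b$. Near these points we can therefore prescribe $x$, solve the last equation for $H$, and obtain a smooth ordinary differential equation for the frame. We define $H$ in three stages, depending on a small parameter $\eps\ge0$.
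\begin{enumerate}
\item For $s\le a$ put $H=\eps\chi$, where $\chi\ge0$ is smooth, supported inside $J$, and $\chi(a)=1$. Continuing this formula with vertical chords would extend $x$ smoothly a little beyond $a$.
\item Prescribe that extension of $x$, and solve for $H$ near $a$ using the chords of the cap. The solution is smooth in $(s,\eps)$ and vanishes at $\eps=0$, so it has the form $\eps F(s,\eps)$ with $F$ smooth. Since $\nu$ is continuous at $a$, we have $F(a,0)>0$. Multiply by a fixed cutoff that equals $1$ near $a$ and has small enough support. This gives $H\ge0$ on the first half of $[a,b]$, vanishing near the midpoint. Extend it by $H(s)=H(a+b-s)$.
\item The resulting $H$ extends smoothly beyond $b$, because the solution in stage 2 exists on both sides of $a$. This gives a smooth extension of $x$ beyond $b$. Prescribe it, and solve for $H$ on $s\ge b$ using vertical chords. As in stage 2, $H/\eps$ is smooth and positive on a fixed neighbourhood of $b$. Cut it off inside this neighbourhood and inside $J$.
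\end{enumerate}
By construction $x$ is $C^\infty$. Also $\nu$ is continuous, so $\gamma$ is $C^2$. As $\eps\to0$, the change tends to zero in every $C^l$ for $x$, in $C^2$ for $\gamma$, and in $C^1$ for $f$. For $\eps>0$, the second fundamental form jumps across the whole vertical chord through $c(a)$.

\smallskip
\emph{Infinitely many modifications.} Perform this modification successively in disjoint intervals $J_1,J_2,\dots\subset(\pi/4,\pi/3)$. At step $l$, choose $\eps>0$ so that the changes of $x$ in $C^l$, of $\gamma$ in $C^2$, and of $f$ in $C^1$ are below $2^{-l}\eps_0$, with $\eps_0$ small. In the limit, (P1)--(P3) hold and $x$ is $C^\infty$. We obtain a D-form glued from $D$ and a $C^\infty$ oval.

This surface fails to be $C^2$ along infinitely many pairwise disjoint segments of length at least $1$. A finite embedded graph cannot contain infinitely many disjoint arcs of diameter at least $1$. So the surface is not piecewise $C^2$. \qed

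\subsection*{(c) A pita-form without a crease}

Seaton \cite{S} observed that the seam of a pita-form made from a long stadium can wind like a helix. We use a similar effect: the seam provides a shortcut between its own endpoints.

Let the ellipse have semiaxes $a\ge4$ and $1$, and perimeter $P\ge4a$. Parametrize its boundary counterclockwise by arclength $c(s)$, with $c(0)=(a,0)$. The gluing is $c(P/8+t)\sim c(P/8-t)$. The ends of the seam are
\[
p=c(P/8)=(x_1,x_2),\qquad q=(-x_1,-x_2).
\]
The arc from $p$ to $(0,1)$ has length $P/8\ge2$. Its length is also at most $x_1+1-x_2$. Hence $x_1\ge1+x_2\ge2x_2$.

Taking $t=P/4$ shows that $(x_1,-x_2)$ is glued to $(-x_1,x_2)$. Two vertical chords therefore join $p$ to $q$, and
\[
d(p,q)\le4x_2<2\sqrt{x_1^2+x_2^2}.
\]
So the plane chord $pq$ is not a shortest path. Consequently every shortest path from $p$ to $q$ meets the seam at an intermediate point.

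The glued surface is not a doubly covered plane convex set. If it were, the seam, which is the support of the curvature, would be an arc of the rim. The rest of the rim would be straight, and would be a shortest path from $p$ to $q$ with no intermediate point on the seam.

We thus have a convex surface with $\Sigma=\{p,q\}$. A segment in it from $p$ to $q$ would be a shortest path, so it would contain a regular seam point in its interior. Lemma~\ref{L:reg} forbids this. Since the endpoints of every crease lie in $\Sigma$, there is no crease. By Theorem~\ref{T3}(b), the surface is locally $C^{1,1}$ off the seam. \qed

\end{document}
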